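\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{example}[Theorem]{Example}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Po}{{\mathcal P}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\proof}{\noindent{\it Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Periodic traveling waves of prescribed speed and period for nonlinear Schr\"odinger equations with non-zero conditions at infinity in $\R^2$}
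\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study planar traveling waves of the nonlinear Schr\"odinger equation that are periodic across the direction of motion. For a general nonlinearity and every non-zero subsonic speed, we find a critical period such that each larger number is the least period of a genuinely two-dimensional wave with that speed. The waves are obtained by direct minimization. For the Gross--Pitaevskii equation the result covers every period beyond the transverse instability threshold of the dark soliton, and as the period tends to infinity a subsequence of the waves converges to a finite-energy traveling wave in the whole plane.
\end{abstract}

\section{Introduction}

This article is about the equation
\begin{equation}\label{nls}
i\Phi_t+\Delta\Phi+F(|\Phi|^2)\Phi=0\qquad\mbox{in }\R^2\times\R,
\end{equation}
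with $|\Phi|\to1$ as $x\to\pm\infty$. A traveling wave $\Phi(x,y,t)=\psi(x+ct,y)$ solves
\begin{equation}\label{tw}
ic\psi_x+\Delta\psi+F(|\psi|^2)\psi=0 .
\end{equation}
We call $\psi$ a {\it periodic wave} of period $\La$ if it is $\La$-periodic in $y$ and if $\nabla\psi$ and $1-|\psi|^2$ belong to $L^2(\R\times(0,\La))$. We put $V(s)=\int_s^1F$.

Mari\c s and Mur \cite{MM} construct periodic waves by minimizing the energy at fixed momentum. The speed is then a Lagrange multiplier, and it is not known which speeds occur. The first question of the Jones--Putterman--Roberts programme \cite{JPR}, however, is existence at a {\it given} speed. We answer it here in the periodic setting, with both the speed and the period prescribed.

\medskip
{\bf Assumptions and comments. } Conditions {\bf (H1)} and {\bf (H2)} are in force throughout. Condition {\bf (H3)} is used only where indicated.

\smallskip
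{\bf (H1)} $F$ is continuous on $[0,\infty)$ and $C^1$ near $1$, with $F(1)=0$ and $F'(1)=-1$.

\smallskip
{\bf (H2)} $|F(s)|\le C(1+s^{p_0})$ for some $p_0<\infty$, and $V$ is bounded from below.

\smallskip
{\bf (H3)} $F\in C^1([0,\infty))$, $F(0)\ge0$, and $F(s)\le-\frac12$ for $s\ge R_0^2$, where $R_0>1$.

\smallskip
All the nonlinearities in the main theorem of \cite{MM} satisfy {\bf (H1)} and {\bf (H2)}. We also allow $V$ to change sign, in which case the energy has no minimum at fixed momentum. The Gross--Pitaevskii nonlinearity $F(s)=1-s$ satisfies all three conditions. The speed of sound is $\sqrt2$, and we fix $c\in(0,\sqrt2)$. Negative speeds are obtained by complex conjugation.

\medskip
{\bf The one-dimensional barrier. } For $r>0$ let
\begin{equation}\label{U}
U(r)=V(r^2)-\frac{c^2(1-r^2)^2}{4r^2}.
\end{equation}
We have $U(r)\sim(2-c^2)(r-1)^2$ as $r\to1$, and $U(r)\to-\infty$ as $r\to0$. Let $(r_-,r_+)$, with $0<r_-<1<r_+\le\infty$, be the largest interval around $1$ in which $U$ is positive except at $1$. Define
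$$
G(r)=4\Big|\int_1^r\sqrt{U(s)}\,ds\Big|,\qquad h_0=\min\big(G(r_-),G(r_+)\big)\in(0,\infty).
$$
We say that $c$ is {\it regular} if $U'(r_-)\ne0$ and either $r_+=\infty$ or $U'(r_+)\ne0$. Sard's theorem for the function $4r^2V(r^2)/(1-r^2)^2$ shows that almost every speed is regular. For the Gross--Pitaevskii equation every speed is regular.

If {\bf (H3)} holds and $c$ is regular, $h_0$ is the action (energy minus $c$ times momentum) of a one-dimensional wave $u_c$. We write $-\kappa_c^2<0$ for the bottom of the spectrum of the Hessian of the action at $u_c$, and $\La_{\lin}(c)=2\pi/\kappa_c$. This is the period above which the Hessian becomes negative on some perturbation proportional to $\cos(2\pi y/\La)$. For the Gross--Pitaevskii equation it is the threshold of the transverse instability \cite{KT,RT}.

\medskip
{\bf Description of the results. } We regard $y$ as a time and $\psi$ as a path of functions of $x$. Below the level $h_0$, the one-dimensional action $S$ has a well around the constants of modulus one. For $0\le h<h_0$, let $D(h)$ be the least cost $\int(S-h)_++\|\psi_y\|^2\,dy$ of a path joining the part of $\{S\le h\}$ inside the well to the part outside. The precise definition is (\ref{D}). Let
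\begin{equation}\label{Lstar}
\La_*(c)=\inf_{0\le h<h_0}\frac{2D(h)}{h_0-h}.
\end{equation}

\begin{Theorem}\label{T1}
Suppose that {\bf (H1)} and {\bf (H2)} hold and let $c\in(0,\sqrt2)$. Then $\La_*(c)$ is finite, and:

\smallskip
i) For every $\La>\La_*(c)$ there is a periodic wave $\psi_\La$ of speed $c$ that depends on both variables, is even in $y$, and has least period $\La$.

\smallskip
ii) The action of $\psi_\La$ over one period is $\min_{0\le h<h_0}\big(h\La+2D(h)\big)$. This is a bounded, concave, nondecreasing function of $\La$, and it is smaller than $h_0\La$. The mountain pass level for leaving the well (see Lemma \ref{Llevels}) lies below the one-dimensional level if and only if $\La>\La_*(c)$.

\smallskip
iii) If {\bf (H3)} holds, then $\La_*(c)>0$. If moreover $c$ is regular, then $\La_*(c)\le\La_{\lin}(c)$.

\smallskip
iv) Suppose that {\bf (H3)} holds and $c$ is regular. If $\La_n\to\infty$, then a subsequence of suitable translates of $\psi_{\La_n}$ converges in $C^2_{loc}(\R^2)$ to a nonconstant solution $\psi$ of (\ref{tw}) such that $\nabla\psi$ and $1-|\psi|^2$ belong to $L^2(\R^2)$.
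\end{Theorem}

\begin{Corollary}\label{C1}
Let $F(s)=1-s$. For every $c\in(0,\sqrt2)$ and every
$$
\La>2\pi\Big(\sqrt{1-\tfrac{c^2}2+\tfrac{c^4}4}-\tfrac12-\tfrac{c^2}4\Big)^{-1/2}
$$
there is a two-dimensional periodic wave of speed $c$ and least period $\La$. Its restriction to $\R\times(0,\La/2)$ satisfies the Neumann boundary condition. The conclusion of Theorem \ref{T1} iv) holds for these waves at every subsonic speed $c>0$.
\end{Corollary}

No speed is excluded in i) and ii). In particular, periodic waves exist at the speeds for which \cite[Example 4.4]{MM} shows that there is no one-dimensional wave. Near such speeds the ratio $\La_*(c)/\La_{\lin}(c)$ can be arbitrarily small (Example \ref{Ex2}), so the inequality in iii) is strict for some nonlinearities. We do not decide whether it is an equality for the Gross--Pitaevskii equation. Nor do we prove that $\psi_\La$ is unique, continuous in $\La$, or dynamically stable.

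\medskip
{\bf Related results. } Minimizers at fixed momentum on a cylinder were studied by de Laire, Gravejat and Smets \cite{dLGS1,dLGS2} for the Gross--Pitaevskii equation, and in \cite{MM} for general nonlinearities. At prescribed speed, the earlier results known to us concern the Gross--Pitaevskii equation. Stationary solitonic vortices in a strip were obtained variationally by Aftalion and Sandier \cite{AS}, and by bifurcation by Aftalion, Gravejat and Sandier \cite{AGS}. For $c\ne0$, Gravejat and Parmeshwar \cite{GP} constructed waves bifurcating from the dark soliton, with least period slightly above $\La_{\lin}(c)$, and asked what happens in wider strips. Corollary \ref{C1} gives existence for all these widths.

In the whole space, existence at every subsonic speed is due to Mari\c s \cite{M13} in dimension at least three. For the planar Gross--Pitaevskii equation it was proved for almost every speed by Bellazzini and Ruiz \cite{BR}, and for every speed by Gui, Lai, Qin and Wei \cite{GLQW}. Theorem \ref{T1} iv) gives another proof of the last existence statement, and shows that a planar wave is a limit of periodic ones. As in \cite{GLQW}, we use the instability of one-dimensional solutions. Our Lemma \ref{Lstable} adapts part of \cite[Proposition 2.2]{GLQW} to general $F$.

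Minimizing $\int(S-h)+\|\psi_y\|^2$ at a fixed level $h$ is the energy constrained method of Alessio and Montecchiari \cite{AM}; see also \cite{AMZ}. That method prescribes $h$, and the period is an unknown. We prescribe the period by minimizing over $h$ as well, and we obtain the equation by sliding the minimizer in $y$. The usual difficulty at fixed speed is that the action does not control the energy. Here all the slices of a competitor are within bounded $L^2$ distance of a slice in the well, and this distance controls the momentum, as in \cite[Remark 3.4]{MM}. The remaining difficulty is that a slice may split into distant pieces with actions of opposite signs. We deal with it by stopping the path at the first time when one piece has crossed the barrier and come down to the level $h$.

\medskip
{\bf Outline of the paper. } Section 2 introduces the action and its well. Section 3 treats one-dimensional solutions. Parts i) and ii) of Theorem \ref{T1} are proved in Section 4. Part iii) and Corollary \ref{C1} are proved in Section 5, and part iv) in Section 6.

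\medskip
{\bf Notation. } We write $\langle a,b\rangle=\mathrm{Re}(a\bar b)$ and $\Om_T=\R\times(0,T)$. The norms of $L^2(\R)$ and $L^\infty(\R)$ are $\|\cdot\|$ and $\|\cdot\|_\infty$. Constants may depend on $F$ and $c$.

\section{Action and function spaces}

On the line, the momentum is defined only modulo $2\pi$ \cite[Section 3]{MM}. To obtain a real-valued action we work with representations of functions. Let
$$
H=L^2(\R,\R)\times H^1(\R,\C).
$$
To $z=(k,w)\in H$ we associate $v=1+w$, $\Theta(x)=\int_0^xk$ and $u=e^{i\Theta}v$, and we define
\begin{equation}\label{S}
S(z)=\int_\R|w'+ikv|^2+V(|v|^2)-c\,k(1-|v|^2)-c\langle iw',w\rangle\,dx .
\end{equation}
This is the energy of $u$ minus $c$ times the valuation of its momentum that \cite{MM} attaches to the decomposition $u=e^{i\Theta}+e^{i\Theta}w$. We put $S(k,w)=+\infty$ if $w\in L^2\setminus H^1$.

The functional $S$ is continuous on $H$, invariant under translations, and $C^1$ in $w$. Multiplication by $e^{-i\Theta}$ is an isomorphism of $H^1(\R)$, and
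\begin{equation}\label{dS}
\frac d{dt}\Big|_{t=0}S(k,w+te^{-i\Theta}\phi)=2\int_\R\langle u',\phi'\rangle-\langle icu'+F(|u|^2)u,\phi\rangle\,dx .
\end{equation}
For $\chi\in H^1(\R,\R)$, the {\it change of gauge} $(k,v)\mapsto(k+\chi',e^{-i\chi}v)$ preserves $S$. Indeed, it changes the integrand by $-c\,(\chi+\mathrm{Im}(e^{-i\chi}v)-\mathrm{Im}\,v)'$, the derivative of an $H^1$ function.

If $v$ does not vanish, then $v=\rho e^{i\chi}$ with $\chi$ continuous, $\chi(-\infty)=0$ and $\chi(+\infty)=2\pi d$. The integer $d$ is the {\it degree} of $v$. It is additive for products and stable under small uniform perturbations, and $\chi\in H^1$ when $d=0$. The {\it well} is the open set
$$
\W=\{z\in H\mid r_-<|v|<r_+\mbox{ on }\R,\mbox{ and $v$ has degree }0\}.
$$
For $z\in\W$, put $\vartheta=k+\chi'$ and $\sigma=\rho^2\vartheta-\frac c2(1-\rho^2)$. Changing the gauge and completing the square gives
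\begin{equation}\label{polar}
S(z)=\int_\R(\rho')^2+U(\rho)+\frac{\sigma^2}{\rho^2}\,dx\ \ge0 .
\end{equation}
For $0\le h<h_0$ we define
$$
\W_h=\{z\in\W\mid S(z)\le h\},\qquad\Oo_h=\{z\in H\setminus\W\mid S(z)\le h\}.
$$
The set $K_h=\{r\in(r_-,r_+)\mid G(r)\le h\}$ is compact.

\begin{Lemma}\label{Lbasic}
i) If $z\in\W_h$, then $\rho$ takes its values in $K_h$.

ii) If $z\in\W$ and $\rho$ takes its values in a compact set $K\subset(r_-,r_+)$, then $\|\vartheta\|^2+\|\rho-1\|_{H^1}^2\le C_KS(z)$.

iii) $S\ge h_0$ on $\partial\W$.

iv) If $\|k\|+\|w\|\le M$, then $S(k,w)\ge\frac12\|w'\|^2-C_M$.

v) If $z_n\wto z$ in $H$ and $w_n\to w$ in $L^2$, then $S(z)\le\liminf S(z_n)$.
\end{Lemma}

\proof By (\ref{polar}), $S(z)\ge2\int|\rho'|\sqrt{U(\rho)}\ge G(\rho(x))$ for each $x$. This is i). Part ii) follows from (\ref{polar}), because $U(r)\ge C_K^{-1}(r-1)^2$ on $K$.

Suppose that $z\in\partial\W$ and $S(z)<h<h_0$. Then $z$ is a limit of elements of $\W_h$. By i) and uniform convergence, $z\in\W$. This is impossible since $\W$ is open, and iii) follows.

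For iv), use the inequalities
$$
|w'+ikv|^2\ge\tfrac34|w'|^2-3k^2|v|^2,\qquad V(|v|^2)\ge-C|w|^2,\qquad\|w\|_\infty^2\le M\|w'\|,
$$
together with $\|1-|v|^2\|\le M(2+\|w\|_\infty)$. They give $S\ge\frac34\|w'\|^2-C_M(1+\|w'\|)$.

In v), $w_n\to w$ uniformly, so $w_n'+ik_nv_n\wto w'+ikv$ in $L^2$. The integrals of the last three terms in (\ref{S}) converge. For the potential term we use that $|F(s)|\le C|s-1|$ on bounded sets. \qed

A {\it profile} of a bounded sequence $(z_n)$ in $H$ is a weak limit of translates of a subsequence. The next lemma is our form of the concentration-compactness principle \cite{Lions}.

\begin{Lemma}\label{Lsplit}
Let $0\le h<h_0$. Let $(z_n)$ be a bounded sequence in $H$ with no profile in $\Oo_h$. Then:

i) if $z_n\notin\W$ for all $n$, then $\liminf S(z_n)>h$;

ii) $\liminf S(z_n)\ge0$;

iii) if $z_n\wto z$, then $S(z)\le\liminf S(z_n)$.
\end{Lemma}

\proof {\it Step 1. Splitting.} Suppose that $z_n\wto z$. There are $R_n\to\infty$ such that the $L^2$ and $L^\infty$ norms of $w_n-w$ on $(-3R_n,3R_n)$ tend to $0$, and
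$$
\int_{R_n<|x|<3R_n}k_n^2+|w_n|^2+|w_n'|^2\,dx\to0 .
$$
Indeed, for a fixed integer $q$ we have $w_n\to w$ uniformly on $[-9^q,9^q]$, and the integral is at most $C/q$ for one of the radii $3^q,\dots,3^{2q-1}$. It suffices to let $q$ tend slowly to infinity with $n$.

Let $\alpha_n$ be equal to $1$ for $|x|\le2R_n$, to $0$ for $|x|\ge2R_n+1$, and affine in between. Put $z_{n,1}=\alpha_nz_n$ and $z_{n,2}=(1-\alpha_n)z_n$. Then $S(z_n)=S(z_{n,1})+S(z_{n,2})+o(1)$, and Lemma \ref{Lbasic} v) applies to $z_{n,1}$. Hence
\begin{equation}\label{split}
S(z_n)\ge S(z)+S(z_{n,2})+o(1),\qquad\|z_{n,2}\|_H^2\le\|z_n\|_H^2-\|z\|_H^2+o(1).
\end{equation}
Consider a profile of $(z_{n,2})$ obtained with translations $x_n$. It is $0$ if $|x_n|\le\frac52R_n$ infinitely often, and otherwise it is a profile of $(z_n)$. So $(z_{n,2})$ has no profile in $\Oo_h$. Finally, $v_n-v\,v_{n,2}\to0$ uniformly on $\R$. Here $v_{n,2}\to1$ uniformly on $\{|x|\le3R_n\}$, and $v\to1$ uniformly on the complement.

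\smallskip
{\it Step 2. Induction.} Fix $\delta>0$ such that $\|w\|_\infty<\delta$ implies $z\in\W$. We prove i) and ii) by induction on an integer $N$ with $\limsup\|z_n\|_H^2<N\delta^2$. Since $S\ge0$ on $\W$, ii) follows from i) applied to subsequences. For $N=1$, i) is void because $\|w\|_\infty\le\|w\|_{H^1}$.

Let $z_n\notin\W$. After extraction and translation, we may assume that $S(z_n)$ converges to the lower limit, that $|w_n(0)|\ge\delta$, and that $z_n\wto z$. Then $\|z\|_H\ge\delta$, so the induction hypothesis applies to $(z_{n,2})$ and to its subsequences. In particular, $\liminf S(z_{n,2})\ge0$.

If $z\notin\W$, then $S(z)>h$ because $z\notin\Oo_h$, and (\ref{split}) gives i). Suppose that $z\in\W$, so that $S(z)\ge0$. Let $h<h_1<h_0$. If $z_{n,2}\in\W_{h_1}$ for some large $n$, then Lemma \ref{Lbasic} i) and the end of Step 1 show that $r_-<|v_n|<r_+$ and that $v_n$ has degree $0$. This contradicts $z_n\notin\W$. Thus, along a subsequence, either $S(z_{n,2})>h_1$ or $z_{n,2}\notin\W$. In both cases $\liminf S(z_{n,2})>h$ along it, and (\ref{split}) gives i).

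Part iii) follows from (\ref{split}) and from ii) applied to $(z_{n,2})$. \qed

\section{One-dimensional traveling waves}

In this section {\bf (H3)} is assumed. The one-dimensional equation is
\begin{equation}\label{ode}
u''+icu'+F(|u|^2)u=0 .
\end{equation}
For a bounded function $u$, let
$$
B_u(\phi)=\int_\R|\phi'|^2-c\langle i\phi',\phi\rangle-F(|u|^2)|\phi|^2-2F'(|u|^2)\langle u,\phi\rangle^2\,dx .
$$
This is the second order term in the expansion of the action at $u$. A bounded solution of (\ref{ode}) is {\it stable} if $B_u\ge0$ on $H^1(\R)$. A solution $\psi$ of (\ref{tw}) is {\it stable} in an open set if
$$
\int B_{\psi(\cdot,y)}(\phi(\cdot,y))+\|\phi_y(\cdot,y)\|^2\,dy\ge0
$$
for all smooth $\phi$ compactly supported in that set. The word refers only to the sign of the Hessian.

Let $u=\rho e^{i\theta}$ be a bounded solution of (\ref{ode}) with $\inf\rho>0$ and with $\sigma:=\rho^2\theta'-\frac c2(1-\rho^2)=0$. Then $\rho''=\frac12U'(\rho)$. Expanding the integrand of (\ref{polar}) along $(\rho+tg)e^{i(\theta+t\beta)}$, for real $g$ and $\beta$, we find
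\begin{equation}\label{hess}
B_u\big(e^{i\theta}(g+i\rho\beta)\big)=b_\rho(g)+\int_\R\Big(\rho\beta'+\frac{cg}{\rho^2}\Big)^2dx,
\end{equation}
where $b_\rho(g)=\int_\R(g')^2+\frac12U''(\rho)g^2\,dx$.

\begin{Lemma}\label{Lstable}
Let $u$ be a bounded stable solution of (\ref{ode}).

i) The function $u$ has no zero.

ii) If $u=\rho e^{i\theta}$ with $\inf\rho>0$ and $\sigma=0$, then $\rho'$ is identically zero or has no zero.
\end{Lemma}

\proof We first recall a classical fact. Let $a$ be bounded and continuous, and suppose that the form $b(g)=\int(g')^2+ag^2$ is nonnegative. Then a bounded real solution $f\not\equiv0$ of $f''=af$ has no zero. Indeed, suppose that $f(0)=0$, so that $f'(0)\ne0$. Let $g_R=f(x)\alpha(x/R){\bf 1}_{\{x>0\}}$, where $\alpha$ is a cut-off function equal to $1$ near $0$. Then $b(g_R)=O(1/R)$. For a fixed test function $g$ with $g(0)=1$, we have $b(g_R,g)=-f'(0)$ when $R$ is large. This contradicts the Cauchy--Schwarz inequality for $b$.

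i) The function $e^{icx/2}u$ solves the linear equation $f''+(F(|u|^2)+\frac{c^2}4)f=0$, whose coefficients are real. If $u$ has a zero, it follows that $e^{icx/2}u=e^{i\tau}f$ with $\tau$ constant and $f$ real. For real $g$,
$$
B_u(ie^{i\tau-icx/2}g)=\int(g')^2-\Big(F(f^2)+\frac{c^2}4\Big)g^2\,dx .
$$
The fact above gives $f\equiv0$. But then this form takes negative values, because $F(0)\ge0$.

ii) Given $g\in C_c^\infty$, let $\beta(x)=-c\int_{-\infty}^xg\rho^{-3}$ up to the right end of the support of $g$. Then let $\beta$ return linearly to $0$ on an interval of length $R$. The last term in (\ref{hess}) is $O(1/R)$, so $b_\rho\ge0$. We apply the fact above to $f=\rho'$. \qed

Suppose now that $c$ is regular. If $r_+=\infty$, then $G(r_+)=\infty$ by {\bf (H3)}. So $h_0=G(r_0)$ for some finite $r_0\in\{r_-,r_+\}$. The solution of $\rho''=\frac12U'(\rho)$ with $\rho(0)=r_0$ and $\rho'(0)=0$ is even, is strictly monotone on $(0,\infty)$, and tends exponentially to $1$. Defining $\theta$ by $\sigma=0$, we obtain the wave $u_c=\rho e^{i\theta}$ of the introduction. It satisfies $S(\theta',\rho-1)=h_0$. By Lemma \ref{Lstable} ii),
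$$
\kappa_c^2:=-\inf\{B_{u_c}(\phi)\mid\|\phi\|=1\}>0 .
$$
If $g$ has compact support in $\R\setminus\{0\}$, then $b_\rho(g)=\int(\rho')^2\big((g/\rho')'\big)^2\ge0$. By density,
\begin{equation}\label{half}
b_\rho(g)\ge0\qquad\mbox{for all }g\in H^1(\R)\mbox{ with }g(0)=0 .
\end{equation}

\section{Minimizing the action at fixed speed and period}

Only {\bf (H1)} and {\bf (H2)} are used in this section. Let
$$
X_T=L^2(\R,\R)\times H^1(\Om_T,\C).
$$
An element $\g=(k,w)$ of $X_T$ is a path $\g(y)=(k,w(\cdot,y))$, which is continuous from $[0,T]$ to $L^2\times L^2$. Note that $k$ does not depend on $y$. We define
$$
\A(\g)=\int_0^TS(\g(y))+\|w_y\|^2\,dy,\qquad J_h(\g)=\int_0^T\big(S(\g(y))-h\big)_++\|w_y\|^2\,dy .
$$
We have $\sup_x\int_0^T|w(x,y)|^2dy\le\|w\|_{H^1}^2$, and $H^1(\Om_T)\subset L^p(\Om_T)$ for $2\le p<\infty$. Hence $\A$ is continuous on $X_T$ and $C^1$ in $w$. By (\ref{dS}), its derivative in $w$ vanishes exactly when $\psi=e^{i\Theta}(1+w)$ is a weak solution of (\ref{tw}) in $\Om_T$ with the Neumann boundary condition.

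We call $\g\in X_T$ {\it $h$-admissible} if $\g(0)\in\W_h$ and $\g(T)\in\Oo_h$. Such a path has $J_h(\g)>0$, and it may be extended by constants on both sides without changing $J_h$. For $0\le h<h_0$ let
\begin{equation}\label{D}
D(h)=\inf\{J_h(\g)\mid T>0,\ \g\in X_T\mbox{ is $h$-admissible}\}.
\end{equation}
The function $D$ is nonincreasing. It is also finite. To see this, take a smooth $\chi$ equal to $0$ near $-\infty$ and to $-2\pi$ near $+\infty$, and put $w_1=e^{i\chi(x/R)}-1$. Then $S(0,w_1)=R^{-1}\|\chi'\|^2-2\pi c<0$ for large $R$, and $1+w_1$ has degree $-1$. Therefore
\begin{equation}\label{test}
\g(y)=(0,yw_1),\qquad0\le y\le1,
\end{equation}
is $0$-admissible. In particular, $\La_*(c)\le2D(0)/h_0<\infty$.

We write $\ell=\La/2$ and $\ell_*=\La_*(c)/2$, and we compare three levels. The first two are
\begin{align*}
m(\ell)&=\inf\{h\ell+D(h)\mid0\le h<h_0\},\\
\tilde m(\ell)&=\inf\{h\ell+J_h(\g)\mid0\le h<h_0,\ \g\in X_\ell\mbox{ is $h$-admissible}\}.
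\end{align*}
The third is the mountain pass level $\mu(\ell)=\inf\max_t\A(\g^t)$. The infimum is over the continuous curves $t\mapsto\g^t\in X_\ell$ whose endpoints are independent of $y$, with the first in $\W$ and the last in $H\setminus\W$.

\begin{Lemma}\label{Llevels}
For every $\ell>0$,
$$
\min(\tilde m(\ell),h_0\ell)\le\mu(\ell)\le m(\ell)\le\tilde m(\ell).
$$
Consequently $\mu(\ell)<h_0\ell$ if and only if $\ell>\ell_*$, and in that case the three levels are equal.
\end{Lemma}

\proof The last inequality is clear. For the second, let $\g\in X_T$ be $h$-admissible. Extend it by constants, and slide it through the strip $\Om_\ell$:
\begin{equation}\label{slide}
\g^t(y)=\g(y+t),\qquad0\le y\le\ell,\quad-\ell\le t\le T .
\end{equation}
This curve competes for $\mu(\ell)$. Since $S\le h+(S-h)_+$, we have $\A(\g^t)\le h\ell+J_h(\g)$. Hence $\mu(\ell)\le m(\ell)$.

For the first inequality, suppose that some competing curve $(\g^t)$ satisfies $\max_t\A(\g^t)<\min(\tilde m(\ell),h_0\ell)$. Extend each $\g^t$ evenly and periodically in $y$, and mollify in $y$. This does not change the endpoints. The curve is compact in $X_\ell$, so the strict inequality persists if the mollifier is narrow enough. Thus we may assume that $(t,y)\mapsto\g^t(y)\in H$ is continuous.

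Let $S_1=\min(S,h_0)$ on $\W$ and $S_1=h_0$ elsewhere. Let $S_2=h_0$ on $\W$ and $S_2=\min(S,h_0)$ elsewhere. Both functions are continuous on $H$ by Lemma \ref{Lbasic} iii). Hence so are the functions
$$
a_q(t)=\min_{0\le y\le\ell}S_q(\g^t(y)),\qquad q=1,2 .
$$
At the first endpoint $a_1<h_0=a_2$, and at the last one $a_2<h_0=a_1$. So there is $t$ with $a_1(t)=a_2(t)=:h$. We have $h\ge0$ since $S_1\ge0$, and $h<h_0$ since $\A(\g^t)<h_0\ell$.

Every slice of $\g^t$ has action at least $h$. One of them lies in $\W_h$, and another lies in $\Oo_h$. Keep the part of $\g^t$ between these two slices, reverse it if necessary, and extend it by a constant to an interval of length $\ell$. The result is $h$-admissible, and it shows that
$$
\tilde m(\ell)\le h\ell+J_h(\g^t)=\A(\g^t).
$$
This is a contradiction. The last statement follows because, by (\ref{Lstar}), $m(\ell)<h_0\ell$ exactly when $\ell>\ell_*$. \qed

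\begin{Theorem}\label{Texist}
Let $\ell>\ell_*$. There are $h\in[0,h_0)$ and an $h$-admissible path $\g=(k,w)\in X_\ell$ with the following properties.

i) $\A(\g)=h\ell+J_h(\g)=m(\ell)$ and $J_h(\g)=D(h)$.

ii) The even $2\ell$-periodic extension of $\psi=e^{i\Theta}(1+w)$ is a periodic wave. It is bounded and Lipschitz, it depends on both variables, and its least period is $2\ell$.

iii) The path $\g$ is continuous from $[0,\ell]$ to $H$, and
\begin{equation}\label{ham}
S(\g(y))=h+\|\psi_y(\cdot,y)\|^2,\qquad\int_{\Om_{2\ell}}|\psi_y|^2=D(h).
\end{equation}
\end{Theorem}

\proof {\it Step 1. Bounds.} By Lemma \ref{Llevels}, there are $h_n$-admissible paths $\g_n\in X_\ell$ with $h_n\ell+J_{h_n}(\g_n)\to m(\ell)$. We may assume that $h_n\to h$, and then $h\le m(\ell)/\ell<h_0$. Fix $h_1\in(h,h_0)$ and discard the indices with $h_n>h_1$.

Apply to $\g_n$ the change of gauge, independent of $y$, that makes $v_n(\cdot,0)$ real and positive. By Lemma \ref{Lbasic} i) and ii), $v_n(\cdot,0)$ takes its values in $K_{h_1}$, and $\g_n(0)$ is bounded in $H$. Since $\partial_yw_n$ is bounded in $L^2(\Om_\ell)$, there is $M$ such that
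\begin{equation}\label{equi}
\|k_n\|+\|w_n(\cdot,y)\|\le M,\qquad\|w_n(\cdot,y)-w_n(\cdot,y')\|\le M|y-y'|^{1/2}
\end{equation}
for all $y,y'\in[0,\ell]$. Lemma \ref{Lbasic} iv) now shows that $(\g_n)$ is bounded in $X_\ell$. It also shows that any set of slices on which $S$ is bounded from above is bounded in $H$.

\smallskip
{\it Step 2. The first crossing time.} Let $\Po$ be the set of weak limits in $X_\ell$ of $x$-translates of subsequences of $(\g_n)$. It is bounded and invariant under translations in $x$, and its elements satisfy (\ref{equi}). The weak topology is metrizable on bounded sets, so a diagonal argument shows that $\Po$ is weakly closed.

If paths $\eta_q$ satisfying (\ref{equi}) converge weakly to $\eta$ in $X_\ell$, and $y_q\to y$, then $\eta_q(y_q)\wto\eta(y)$ in $L^2\times L^2$. It follows that every profile of a subsequence of $(\g_n(y))$ that is bounded in $H$ has the form $\eta(y)$ with $\eta\in\Po$. The same is true for the profiles of a sequence $(\eta_q(y_q))$ bounded in $H$, when $\eta_q\in\Po$ and $y_q\to y$. Define
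$$
Y=\{y\in[0,\ell]\mid\eta(y)\in\Oo_h\mbox{ for some }\eta\in\Po\}.
$$

We have $\g_n(\ell)\notin\W$ and $\limsup S(\g_n(\ell))\le h$. By Lemma \ref{Lsplit} i), this sequence has a profile in $\Oo_h$. Hence $\ell\in Y$. The same argument, applied to a sequence $\eta_q(y_q)\in\Oo_h$, shows that $Y$ is closed. For every $\eta\in\Po$, the function $v$ of the slice $\eta(0)$ is real with values in $K_{h_1}$. So $\eta(0)\in\W$, and $0\notin Y$.

Let $y_*=\min Y>0$, and choose $\g\in\Po$ with $\g(y_*)\in\Oo_h$. After extraction and translation, $\g_n\wto\g$. We claim that
\begin{equation}\label{lsc}
S(\g(y))\le\liminf S(\g_n(y))\qquad\mbox{for }0\le y<y_* .
\end{equation}
If the right-hand side is finite, take a subsequence along which it is attained. This subsequence is bounded in $H$, and it has no profile in $\Oo_h$ because $y\notin Y$. So (\ref{lsc}) follows from Lemma \ref{Lsplit} iii).

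In particular $\g(0)\in\W_h$. Replace $\g(y)$ by $\g(y_*)$ for $y\ge y_*$. The new path is $h$-admissible. By (\ref{lsc}), Fatou's lemma and weak convergence, $J_h(\g)\le\liminf J_{h_n}(\g_n)$. Since $m(\ell)\le h\ell+D(h)$, we conclude that
$$
h\ell+J_h(\g)=m(\ell),\qquad J_h(\g)=D(h)>0 .
$$

\smallskip
{\it Step 3. The equation.} Consider the curve (\ref{slide}), with $T=\ell$. We have $\A(\g^t)\le m(\ell)$ for all $t$, and $\A(\g^{\pm\ell})\le h\ell<m(\ell)$. So $I=\{t\mid\A(\g^t)=m(\ell)\}$ is a compact subset of $(-\ell,\ell)$.

Let $g_t\in H^1(\Om_\ell)$ be the gradient of $\A$ with respect to $w$ at $\g^t$. It is continuous in $t$. Suppose that $g_t\ne0$ for all $t\in I$. The curve $\tilde\g^t=\g^t-\e(\ell-|t|)(0,g_t)$ has the same endpoints, and
$$
\A(\tilde\g^t)=\A(\g^t)-\e(\ell-|t|)\|g_t\|_{H^1}^2+o(\e)
$$
uniformly in $t$. For small $\e>0$ its maximum is less than $m(\ell)=\mu(\ell)$, which is impossible. Hence $g_t=0$ for some $t\in I$.

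For this $t$, equality holds in $\A(\g^t)\le h\ell+J_h(\g)$. This forces $w_y=0$ for $y\notin(t,t+\ell)$, and $S(\g(y))\ge h$ for almost every $y\in(t,t+\ell)$. Thus $\g^t$ has the same end slices as $\g$ and the same value of $J_h$. We rename it $\g$. Then i) holds, and the even periodic extension of $\psi$ is a weak solution of (\ref{tw}) in $\R^2$. It is a periodic wave because $w\in H^1(\Om_\ell)$.

\smallskip
{\it Step 4. Properties of the solution.} The $H^1$ norms of $\psi$ on unit discs are bounded. By {\bf (H2)} and elliptic estimates, so are its $W^{2,p}$ norms, for each $p<\infty$. Hence $\psi$ and $\nabla\psi$ are bounded. Then $\Delta\psi\in L^2(\Om_{2\ell})$, and so $D^2\psi\in L^2(\Om_{2\ell})$. It follows that $w\in H^1((0,\ell);H^1(\R))$, and that $\psi_y$ vanishes for $y=0$ and $y=\ell$. By (\ref{dS}) and (\ref{tw}),
\begin{equation}\label{cons}
\frac d{dy}S(\g(y))=2\int_\R\langle\psi_{yy},\psi_y\rangle\,dx=\frac d{dy}\|\psi_y\|^2 .
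\end{equation}
We have $S(\g(0))\le h$, and the reverse inequality holds by continuity. This gives the first identity in (\ref{ham}). The second follows, since $J_h(\g)=2\int_{\Om_\ell}|\psi_y|^2$.

As $D(h)>0$, the function $\psi$ depends on $y$. It also depends on $x$, for otherwise $\psi_y$ would not be in $L^2(\Om_\ell)$. Its least period is $2\ell/q$ for some integer $q\ge1$. If $q$ were even, we would have $\g(\ell)=\g(0)$, which is false. So $q$ is odd, and $\g(\ell/q)=\g(\ell)$ because $\psi$ is even in $y$. The restriction of $\g$ to $[0,\ell/q]$ is therefore $h$-admissible, with cost $D(h)/q$. Hence $q=1$. \qed

We denote by $\psi_\La$ any wave given by Theorem \ref{Texist} with $\ell=\La/2$. Its action over a period is $2m(\La/2)$. The function $m$ is an infimum of nondecreasing affine functions, and $m\le D(0)$. Together with Lemma \ref{Llevels}, this proves parts i) and ii) of Theorem \ref{T1}.

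\section{The critical period}

From now on {\bf (H3)} is assumed. Bounded solutions of (\ref{tw}) are then bounded in $C^{2,\alpha}(\R^2)$, $0<\alpha<1$, in terms of their supremum. The derivative $\zeta=\psi_y$ satisfies
\begin{equation}\label{linz}
|\Delta\zeta+ic\zeta_x|\le C|\zeta| .
\end{equation}
We use the following unique continuation theorem \cite[Section 17.2]{Ho}: if $\zeta\in H^2_{loc}(\R^2,\C)$ satisfies $|\Delta\zeta|\le C(|\zeta|+|\nabla\zeta|)$ and vanishes on a nonempty open set, then $\zeta\equiv0$.

\begin{Proposition}\label{Pprop}
i) We have $|\psi_\La|\le R_0$, and $\La_*(c)>0$.

ii) The wave $\psi_\La$ is stable in each strip $\R\times(q\ell,(q+1)\ell)$, $q\in\Z$.

iii) If $c$ is regular, then $\La_*(c)\le\La_{\lin}(c)$.
\end{Proposition}

\proof i) The function $\Psi=e^{icx/2}\psi_\La$ solves $\Delta\Psi+(F(|\Psi|^2)+\frac{c^2}4)\Psi=0$. So $\Delta|\Psi|^2>0$ wherever $|\Psi|>R_0$. Since $\psi_\La$ is Lipschitz and has finite energy, $|\Psi|\to1$ as $|x|\to\infty$. The maximum principle gives $|\Psi|\le R_0$.

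Differentiate the equation in $y$ and multiply by $\Psi_y$. We get $\int_{\Om_\La}|\nabla\Psi_y|^2\le M_0\int_{\Om_\La}|\Psi_y|^2$, where $M_0$ depends only on $F$ and $c$. The function $\Psi_y$ is nonzero and has zero mean in $y$, so $(2\pi/\La)^2\le M_0$ by Wirtinger's inequality. This holds for every $\La>\La_*(c)$. Hence $\La_*(c)\ge2\pi/\sqrt{M_0}$.

ii) We claim that $S(\g(y))>h$ for $0<y<\ell$. Otherwise some interior slice belongs to $\W_h$ or to $\Oo_h$. It cuts $\g$ into two parts, one of which is $h$-admissible. Since $J_h(\g)=D(h)$, we have $\psi_y=0$ on the other part. Unique continuation gives $\psi_y\equiv0$, a contradiction.

It follows that $J_h$ and $\A$ have the same increments under small perturbations $(0,\e e^{-i\Theta}\phi)$ with $\phi\in C_c^\infty(\Om_\ell)$. Since $\g$ minimizes $J_h$, the wave is stable in $\Om_\ell$. The other strips are obtained by reflection.

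iii) Write $u_c=\rho e^{i\theta}$. Choose real $g,\beta\in C_c^\infty(\R)$ such that $\phi=e^{i\theta}(g+i\rho\beta)$ satisfies $\|\phi\|=1$ and $B_{u_c}(\phi)=-\kappa^2<0$. By density, $\kappa>0$ can be taken arbitrarily close to $\kappa_c$. By (\ref{hess}) and (\ref{half}), $g(0)\ne0$. Changing the sign of $\phi$ if needed, we may assume that $g(0)$ has the sign of $1-r_0$. Put
$$
z_t=\big(\theta',\ \rho-1+t(g+i\rho\beta)\big).
$$
Then $S(z_t)=h_0-\kappa^2t^2+o(t^2)$, and the modulus of the corresponding function is $\rho+tg+O(t^2)$. Recall that $\rho$ takes the value $r_0$ only at $x=0$. Hence $z_\e\in\W$ and $z_{-\e}\notin\W$ for small $\e>0$.

Let $h=\max(S(z_\e),S(z_{-\e}))=h_0-\kappa^2\e^2+o(\e^2)$. The path $\g(y)=z_{\e\cos\kappa y}$, $0\le y\le\pi/\kappa$, is $h$-admissible, and
$$
J_h(\g)=\int_0^{\pi/\kappa}2\kappa^2\e^2\sin^2(\kappa y)\,dy+o(\e^2)=\pi\kappa\e^2+o(\e^2).
$$
Letting $\e\to0$ in (\ref{Lstar}) gives $\La_*(c)\le2\pi/\kappa$. Now let $\kappa\to\kappa_c$. \qed

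This proves Theorem \ref{T1} iii).

\begin{example}\label{Ex1}\rm
Let $F(s)=1-s$. Then $U(r)=(1-r^2)^2(2r^2-c^2)/(4r^2)$, so $r_-=c/\sqrt2$, $r_+=\infty$, and every speed is regular. Put $\omega=\frac12\sqrt{2-c^2}$. Up to a constant phase, $u_c=\sqrt2\,\omega\tanh(\omega x)-ic/\sqrt2$. The operator associated with $B_{u_c}$ is
$$
\phi\mapsto-\phi''-ic\phi'-(1-|u_c|^2)\phi+2\langle u_c,\phi\rangle u_c .
$$
It preserves the real plane of functions $(a\tanh(\omega x)+ib)/\cosh(\omega x)$, and it acts on $(a,b)$ by the matrix
$$
\begin{pmatrix}3\omega^2&-3c\omega\\-c\omega&c^2-\omega^2\end{pmatrix}.
$$
This matrix has trace $1+c^2/2$ and determinant $-3\omega^4$. Computing its negative eigenvalue, we get
$$
\kappa_c^2\ge\sqrt{1-\tfrac{c^2}2+\tfrac{c^4}4}-\tfrac12-\tfrac{c^2}4 .
$$
With Theorem \ref{T1}, this gives Corollary \ref{C1}. The computation is classical, and equality holds; see \cite{KT} and \cite[Appendix A]{GP}.
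\end{example}

\begin{example}\label{Ex2}\rm
We use the construction of \cite[Example 4.4]{MM}, and we show the dependence on $c$ by a subscript. Choose a smooth $V$, positive on $[0,1)$, with $V'(0)\le0$ and $V(s)=\frac12(1-s)^2$ for $s\ge1-\delta$. Choose it so that, for some $c_0\in(0,\sqrt2)$ and $r_1\in(0,1)$,
$$
U_{c_0}>0\ \mbox{ on }(r_1,1),\qquad U_{c_0}(r)=(r-r_1)^3\ \mbox{ near }r_1 .
$$
All our assumptions hold, and $r_+=\infty$ for every subsonic speed. By \cite[Proposition 4.1]{MM} there is no nonconstant one-dimensional wave of finite energy with speed $c_0$. By Theorem \ref{T1}, there are two-dimensional periodic waves with this speed for all large periods.

Let $c\downarrow c_0$. It follows from (\ref{U}) that $r_-(c)\downarrow r_1$, that $U_c'(r_-(c))>0$, and that $h_0(c)\to h_0(c_0)>0$. The same path (\ref{test}) can be used for all these speeds. So $\La_*(c)\le2D_c(0)/h_0(c)$ stays bounded.

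On the other hand, $\rho_c=|u_c|$ tends to $r_1$ locally uniformly, because $U_{c_0}'(r_1)=0$. Hence $U_c''(\rho_c)\to0$ locally uniformly. Take a partition $\alpha_1^2+\alpha_2^2=1$ with $\alpha_1$ supported in $[-2R,2R]$, $\alpha_2(0)=0$ and $|\alpha_1'|+|\alpha_2'|\le C/R$. By (\ref{half}),
$$
b_{\rho_c}(g)\ge b_{\rho_c}(\alpha_1g)+b_{\rho_c}(\alpha_2g)-\frac C{R^2}\|g\|^2\ge-\Big(o(1)+\frac C{R^2}\Big)\|g\|^2 .
$$
Since $R$ is arbitrary, (\ref{hess}) gives $\kappa_c\to0$. Thus $\La_*(c)/\La_{\lin}(c)\to0$. For these speeds, two-dimensional waves with smaller action than $u_c$ exist at periods far below $\La_{\lin}(c)$.
\end{example}

\section{Large periods}

We assume that {\bf (H3)} holds and that $c$ is regular. By (\ref{linz}) and interior estimates, a bounded solution of (\ref{tw}) satisfies
\begin{equation}\label{H2}
\|\psi_y\|_{H^2(\R\times(y-1,y+1))}\le C\|\psi_y\|_{L^2(\R\times(y-2,y+2))}
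\end{equation}
for all $y$, where $C$ depends only on $F$, $c$ and $\sup|\psi|$.

\begin{Proposition}\label{Pfinite}
Let $\psi$ be a bounded solution of (\ref{tw}) in $\R^2$. Suppose that

(a) $\psi_y\in L^2(\R^2)$;

(b) $\psi_x(\cdot,0)$ and $1-|\psi(\cdot,0)|$ belong to $L^2(\R)$;

(c) $\psi$ is stable in $\{|y|>y_0\}$ for some $y_0$.

\noindent Then $\nabla\psi$ and $1-|\psi|^2$ belong to $L^2(\R^2)$.
\end{Proposition}

\proof By (\ref{H2}), $\psi_y\in H^2(\R^2)$. Hence $\|\psi_y(\cdot,y)\|_{H^1}\to0$ as $|y|\to\infty$, and
\begin{equation}\label{growth}
\|\psi(\cdot,y)-\psi(\cdot,0)\|_{H^1}\le C|y|^{1/2}.
\end{equation}
In particular the energy is finite on every horizontal strip. By symmetry, it is enough to treat large positive $y$.

\smallskip
{\it Step 1. A lifting.} Let $(x_n,y_n)$ be any points with $y_n\to\infty$. A subsequence of $\psi(\cdot+x_n,\cdot+y_n)$ converges in $C^2_{loc}$ to a solution $u$ that does not depend on $y$. This solution is stable in $\R^2$. Using test functions $\phi(x)\alpha(y/R)$ with $R\to\infty$, we see that it is a stable solution of (\ref{ode}). By Lemma \ref{Lstable} i), $u(0)\ne0$.

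It follows that there are $y_1\ge1$ and $\delta>0$ such that $|\psi|\ge\delta$ for $y\ge y_1$. In that half-plane we write $\psi=\rho e^{i\theta}$, and we put $\theta_1=\theta(\cdot,y_1)$. Then $\theta_1'\in L^2(\R)$. By (\ref{growth}) and the bound $|\theta_y|\le|\psi_y|/\delta$,
\begin{equation}\label{growth2}
\|\theta(\cdot,y)-\theta_1\|+\|\rho(\cdot,y)-1\|+\|\psi_x(\cdot,y)\|\le C\sqrt y\qquad\mbox{for }y\ge y_1 .
\end{equation}

\smallskip
{\it Step 2. Almost critical slices.} Since $\psi_{yy}\in L^2(\R^2)$, there is a sequence $t_n\to\infty$ such that $f_n=-\psi_{yy}(\cdot,t_n)$ satisfies $\sqrt{t_n}\,\|f_n\|\to0$. Let
$$
u_n=\psi(\cdot,t_n)=\rho_ne^{i\varphi_n},\qquad\sigma_n=\rho_n^2\varphi_n'-\tfrac c2(1-\rho_n^2).
$$
The equation $u_n''+icu_n'+F(|u_n|^2)u_n=f_n$ gives
\begin{gather}
\sigma_n'=\langle f_n,iu_n\rangle,\qquad\big(|u_n'|^2-V(\rho_n^2)\big)'=2\langle f_n,u_n'\rangle,\label{e1}\\
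\rho_n''-\rho_n(\varphi_n')^2-c\rho_n\varphi_n'+F(\rho_n^2)\rho_n=\langle f_n,e^{i\varphi_n}\rangle .\label{e2}
\end{gather}
By (\ref{growth2}) and (\ref{e1}),
$$
\|\sigma_n\|_\infty^2\le\|\sigma_n\|\,\|\sigma_n'\|\to0,\qquad\big\||u_n'|^2-V(\rho_n^2)\big\|_\infty\le2\|f_n\|\,\|u_n'\|\to0 .
$$
Hence $(\rho_n')^2-U(\rho_n)\to0$ uniformly on $\R$.

We claim that $\|\rho_n-1\|_\infty\to0$. If not, along a subsequence there are points $x_n$ at which $\rho_n$ takes a fixed value in $(r_-,r_+)\setminus\{1\}$. Translating by $x_n$ and using Step 1, we obtain a stable solution of (\ref{ode}) with $\sigma=0$. Its modulus $\bar\rho$ satisfies $\bar\rho\ge\delta$, $(\bar\rho')^2=U(\bar\rho)$ and $\bar\rho'(0)\ne0$. By Lemma \ref{Lstable} ii), $\bar\rho'$ never vanishes. Thus $\bar\rho$ is monotone and bounded, and its limits at $\pm\infty$ are two consecutive zeros of $U$. One of them is $r_-$ or $r_+$. At that end, $\bar\rho''=\frac12U'(\bar\rho)$ has a nonzero limit, since $c$ is regular. This is impossible for a bounded function, and the claim is proved.

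\smallskip
{\it Step 3. The energy of these slices tends to zero.} Put $\varrho_n=\rho_n-1$ and $N_n=\|\varrho_n\|_{H^1}^2+\|\varphi_n'\|^2$. Multiply (\ref{e2}) by $-\varrho_n$, integrate, and add the identity
$$
\int\sigma_n\varphi_n'\,dx=\int\sigma_n\theta_1'\,dx-\int\sigma_n'(\varphi_n-\theta_1)\,dx .
$$
The terms containing $f_n$ or $\sigma_n'$ are $O(\sqrt{t_n}\,\|f_n\|)$, by (\ref{growth2}). Since $\varrho_n\to0$ uniformly and $F'(1)=-1$, we obtain
$$
\int(\varrho_n')^2+(\varphi_n')^2+2c\varrho_n\varphi_n'+2\varrho_n^2\,dx=o(N_n)+o(1)+\int\sigma_n\theta_1'\,dx .
$$
The left-hand side is at least $N_n/C$, because $c^2<2$. Given $\e>0$, write $\theta_1'$ as the sum of an $L^1$ function and a function of $L^2$ norm at most $\e$. Since $\|\sigma_n\|_\infty\to0$ and $\|\sigma_n\|\le C\sqrt{N_n}$, the last integral is at most $o(1)+C\e\sqrt{N_n}$. It follows that $N_n\to0$.

\smallskip
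{\it Step 4. Conclusion.} For $y\ge y_1$, let $\g(y)=(\theta_1',e^{-i\theta_1}\psi(\cdot,y)-1)$. This is a continuous path in $H$. Its slices have degree $0$, because $\theta(\cdot,y)-\theta_1\in H^1(\R)$. By Steps 2 and 3, $\g(t_n)\in\W$ for large $n$, and $S(\g(t_n))\to0$.

The computation (\ref{cons}) shows that $S(\g(y))-\|\psi_y(\cdot,y)\|^2$ is constant, and the constant must be $0$. So $S(\g(y))\le h_0/2$ for large $y$. By Lemma \ref{Lbasic} iii), $\g(y)$ stays in $\W$ for large $y$. Parts i) and ii) of the same lemma then give
$$
\|\psi_x(\cdot,y)\|^2+\|1-|\psi(\cdot,y)|^2\|^2\le CS(\g(y))=C\|\psi_y(\cdot,y)\|^2 .
$$
The right-hand side is integrable in $y$. \qed

\noindent{\it Proof of Theorem \ref{T1} iv).} Let $\ell_n=\La_n/2\to\infty$, and let $h_n$, $\g_n$, $\psi_n$ be given by Theorem \ref{Texist}. We have $h_n\ell_n\le m(\ell_n)\le D(0)$, so $h_n\to0$. By Proposition \ref{Pprop} i), the $\psi_n$ are bounded in $C^{2,\alpha}(\R^2)$. By (\ref{ham}), the integral of $|\partial_y\psi_n|^2$ over a period is at most $D(0)$. Then (\ref{H2}) and (\ref{ham}) show that $S(\g_n(y))\le C$ for all $y$ and all large $n$.

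Fix $\delta>0$ with $[1-\delta,1+\delta]\subset(r_-,r_+)$. The function $y\mapsto\||\psi_n(\cdot,y)|-1\|_\infty$ is continuous. For large $n$ it is less than $\delta$ at $y=0$, by Lemma \ref{Lbasic} i). As long as it does not exceed $\delta$, the path $\g_n$ stays in $\W$. Since $\g_n(\ell_n)\notin\W$, there is a first $y_n\in(0,\ell_n)$ at which this function equals $\delta$. By Lemma \ref{Lbasic} ii),
$$
\|\partial_x\psi_n(\cdot,y_n)\|+\|1-|\psi_n(\cdot,y_n)|\|\le C .
$$

Choose $x_n$ with $\big||\psi_n(x_n,y_n)|-1\big|=\delta$. A subsequence of $\psi_n(\cdot+x_n,\cdot+y_n)$ converges in $C^2_{loc}(\R^2)$ to a bounded solution $\psi$ with $|\psi(0,0)|\ne1$. By Fatou's lemma, $\psi$ satisfies conditions (a) and (b) of Proposition \ref{Pfinite}.

The symmetry lines of the translated waves are at mutual distance $\ell_n$. After a further extraction, all but at most one of them go to infinity. Proposition \ref{Pprop} ii) then gives condition (c). Hence $\psi$ has finite energy. It is not constant, because $|\psi(0,0)|\ne1$. \qed

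\begin{thebibliography}{99}

\bibitem{AGS} A. Aftalion, P. Gravejat, E. Sandier, {\it Bifurcating solitonic vortices in a strip}, arXiv:2411.16482.

\bibitem{AS} A. Aftalion, E. Sandier, {\it Solitons and solitonic vortices in a strip}, arXiv:2205.06031.

\bibitem{AM} F. Alessio, P. Montecchiari, {\it An energy constrained method for the existence of layered type solutions of NLS equations}, arXiv:1211.6686.

\bibitem{AMZ} F. Alessio, P. Montecchiari, A. Zuniga, {\it Prescribed energy connecting orbits for gradient systems}, Discrete Contin. Dyn. Syst. 39 (2019), 4895--4928.

\bibitem{BR} J. Bellazzini, D. Ruiz, {\it Finite energy traveling waves for the Gross--Pitaevskii equation in the subsonic regime}, Amer. J. Math. 145 (2023), 109--149.

\bibitem{dLGS1} A. de Laire, P. Gravejat, D. Smets, {\it Minimizing travelling waves for the Gross--Pitaevskii equation on $\R\times{\mathbf T}$}, arXiv:2202.09411.

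\bibitem{dLGS2} A. de Laire, P. Gravejat, D. Smets, {\it Construction of minimizing travelling waves for the Gross--Pitaevskii equation on $\R\times{\mathbf T}$}, arXiv:2307.06015.

\bibitem{GP} P. Gravejat, S. Parmeshwar, {\it Solitonic travelling waves for the Gross--Pitaevskii equation in a strip}, arXiv:2612.07776.

\bibitem{GLQW} C. Gui, S. Lai, G. Qin, J. Wei, {\it Planar Gross--Pitaevskii traveling waves at every subsonic speed}, arXiv:2609.08906.

\bibitem{Ho} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{JPR} C. A. Jones, S. J. Putterman, P. H. Roberts, {\it Motions in a Bose condensate V. Stability of solitary wave solutions of nonlinear Schr\"odinger equations in two and three dimensions}, J. Phys. A 19 (1986), 2991--3011.

\bibitem{KT} E. A. Kuznetsov, S. K. Turitsyn, {\it Instability and collapse of solitons in media with a defocusing nonlinearity}, Sov. Phys. JETP 67 (1988), 1583--1588.

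\bibitem{Lions} P.-L. Lions, {\it The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145.

\bibitem{M13} M. Mari\c s, {\it Traveling waves for nonlinear Schr\"odinger equations with nonzero conditions at infinity}, Ann. of Math. 178 (2013), 107--182.

\bibitem{MM} M. Mari\c s, A. Mur, {\it Periodic traveling waves for nonlinear Schr\"odinger equations with non-zero conditions at infinity in $\R^2$}, arXiv:2404.11772.

\bibitem{RT} F. Rousset, N. Tzvetkov, {\it A simple criterion of transverse linear instability for solitary waves}, Math. Res. Lett. 17 (2010), 157--169.

\end{thebibliography}

\end{document}
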